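# A short proof of Muranov's Main Theorem on diagrams with selection

Claude

*Autonomous unpublished manuscript*

**Abstract.** Muranov's Main Theorem on maps with selection is given a short proof, under a weaker hypothesis and without Hall's marriage lemma. The two constructions of simple groups that rest on it are shortened as well.

**Contents**

1. Introduction
2. Graphs and maps
3. Maps with selection
4. Condition $\mathcal A$
5. Estimating lemmas
6. Statement of the Main Theorem
7. Proof of the Main Theorem
8. Group presentations and diagrams
9. Proof of Theorem 1
10. Proof of Theorem 2

## 1. Introduction

**Definition.** A product of $m$ cyclic subgroups that is itself a group is said to be *$m$-boundedly generated*.

**Definition.** A group is *$m$-boundedly simple* if, whichever nontrivial element $g$ is chosen, every nontrivial element is a product of at most $m$ conjugates of $g^{\pm1}$.

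Bounded generation first arose for arithmetic groups [CK]. An infinite finitely generated boundedly simple group was constructed by S. Ivanov using graded diagrams (see [O]). In [M1], Muranov introduced a lighter method and proved the following results, with $\frac1{13}$ and $27$ in place of $\frac1{10}$ and $21$.

**Theorem 1.** *Let $T$ be an infinite set of cyclically reduced words, none a proper power, in a free group $\mathbb F$ of finite rank. Suppose the symmetrization of $T$ satisfies $C'(\lambda)$ with $\lambda<\frac1{10}$. Then some homomorphism of $\mathbb F$ maps $T$ onto an infinite simple $2$-generated group.*

**Corollary.** *Some infinite simple $2$-generated group consists entirely of the products $x_1^m\cdots x_{21}^m$, $m\ge1$, for suitable elements $x_1,\dots,x_{21}$. It is therefore $21$-boundedly generated.*

**Theorem 2.** *Some $2$-generated group with solvable word problem is $14$-boundedly simple and has a free subgroup of rank $2$.*

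The number $14$ was later lowered to $4$ in [M3], and Thompson's group $V$ is now known to be $9$-boundedly simple [GG].

Both theorems rest on the Main Theorem of [M1]. It concerns maps in which only selected parts of the face boundaries are subject to small cancellation. The aim of this paper is to give a simpler proof of that theorem.

The proof in [M1] collapses parts of the map into estimating $2$-complexes and distributes arcs among the faces by two applications of Hall's lemma. It then alternates between two inductive lemmas, one of which requires a separate study of a face with many external edges. The closest later work is [M3], continued in [M4]. It treats related conditions on arbitrary surfaces, and it also distributes the arcs by Hall's lemma.

In the proof given here the arcs are only counted. The selection is recorded by weights on corners, and the arcs are cut at the weighted corners. The count is then an Euler characteristic computation in the map itself. Integrating the count over a threshold replaces Hall's lemma. One estimate yields both conclusions of the theorem, and the only induction left is the choice of a minimal counterexample.

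Several ingredients are not new.

- The weights $1$ and $2$, and the bound in Estimating Lemma 1, come from [M1].
- Covering the hole with an extra face, whose arcs are counted with the others, is the approach of [M3]. Face-wise inequalities like the one assumed here appear in [M3] and [M4].
- That the map need not be simple was observed in [M2].
- Estimating Lemma 2 is an instance of the standard layer-cake formula.
- The presentations in Sections 9 and 10 are modifications of those in [M1], and the treatment of long overlaps in Section 10 follows that paper. The modifications make one of its systems of relations, and its lemma about an exposed face, unnecessary.

No result of [M1]–[M4] is assumed.

## 2. Graphs and maps

The terminology is that of [M1], put in topological language. The cardinality of a set $X$ is $\|X\|$. Graphs are finite and may have loops and multiple edges.

A path is *reduced* if it has no subpath $ee^{-1}$. It is *simple* if it is nontrivial and reduced and no intermediate vertex occurs in it twice; a simple path may be closed. A *cycle* is a closed path up to cyclic shift, and it is simple if all its shifts are. A subpath of a cycle may wind around it more than once. An *arc* is a simple path, taken up to inversion, whose intermediate vertices have degree $2$. Arcs are *non-overlapping* if they share no edges.

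**Definition.** A *map* $\Delta$ is a nonempty connected subcomplex of a finite cell decomposition of the oriented sphere. The components of its complement are its *holes*. The oriented boundary cycle of a face or a hole is its *contour*, and the contours of the holes are the *contours of $\Delta$*.

Each oriented edge occurs exactly once in the contours of the faces and holes. The sets of edges and faces are $\Delta(1)$ and $\Delta(2)$, and $d(f)$ is the length of the contour of a face $f$. An edge is *external* if it has a face on one side and a hole on the other, and *internal* if it has faces on both sides. An internal arc lies *between* the faces on its two sides; it is *intro-facial* if they coincide.

A *submap* is a connected subcomplex. A map is *simple* if its contours are disjoint simple cycles; in that case each edge is incident to a face. A *disc map* is a map with one hole, or equivalently one of Euler characteristic $1$. A disc map without faces is a tree. If the contour of a disc map passes twice through a vertex, it splits there into the contours of two smaller disc submaps, which together contain all the faces.

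The *contiguity graph* of a map has the faces as vertices, with one edge for each pair of distinct faces sharing an edge. It is planar and has no loops or multiple edges. By Euler's formula, any $n$ of its vertices span at most $3n$ edges.

## 3. Maps with selection

**Definition.** An *S-map* is a map with a set of *selected* paths. These are nontrivial reduced subpaths of contours of faces, and every nontrivial subpath of a selected path is required to be selected.

A path, arc or edge is *double-selected* if both its orientations are selected. An external edge is *selected* if one of its orientations is. A double-selected path without repeated edges is an arc, since the two faces along it fill a neighbourhood of each intermediate vertex.

A set of nontrivial subpaths of a cycle *covers* the cycle if its members contain all the oriented edges of the cycle. The *condition $\mathcal Z(2)$* requires any set of selected paths covering the contour of a simple disc submap to have at least three maximal members.

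**Definition.** A *lens* is a disc submap that has at least one face and has contour $q_1q_2$, where each $q_i$ is selected or trivial.

If $\mathcal Z(2)$ fails, then the offending contour is covered by at most two selected paths, and so it bounds a lens. Thus an S-map without lenses satisfies $\mathcal Z(2)$.

**Proposition 3.1.** *A lens that is minimal under inclusion is simple.*

*Proof.* Otherwise its contour $q_1q_2$ passes twice through a vertex, and splits there into the contours of two smaller disc submaps. If one of these closed paths lies within $q_1$ or $q_2$, then it is reduced. It therefore does not bound a tree, so it bounds a lens. If neither does, then each consists of a subpath of $q_1$ and a subpath of $q_2$, and one that encloses a face bounds a lens. ∎

**Definition.** A *corner* of a face is a subpath $ee'$ of length $2$ of its contour; it is *located* at the head of $e$. Its *weight* is

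- $0$ if no maximal selected path ends with $e$;
- $2$ if some maximal selected path ends with $e$, and $e'$ is either non-selected or equal to $e^{-1}$;
- $1$ otherwise.

The total weight of the corners of $f$ is denoted by $\kappa(f)$.

**Proposition 3.2.** *Let $p$ be a subpath of the contour of a face, and suppose its first edge is selected.*

(a) *If all corners in $p$ have weight $0$, then $p$ is selected.*

(b) *If no corner in $p$ has weight $2$, then $p$ is reduced and all its edges are selected.*

*Proof.* If this contour has arbitrarily long selected subpaths, then all its nontrivial subpaths are selected and there is nothing to prove. Otherwise each selected edge $e$ lies on a maximal selected path, which can end only at a corner of positive weight. This gives (a). If $e$ is followed by a non-selected edge or by $e^{-1}$, then that path ends with $e$, at a corner of weight $2$. This gives (b). ∎

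**Definition.** Start with the double-selected edges, regarded as arcs. As long as two distinct arcs meet at a vertex of degree $2$ where both corners have weight $0$, unite them. The resulting arcs are the *pieces* of the S-map.

The pieces are non-overlapping and contain all double-selected edges. They are double-selected by Proposition 3.2(a).

## 4. Condition $\mathcal A$

Let $k_1,k_2,k_3$ be non-negative integer functions on $\Delta(2)$, and let $\lambda_1,\dots,\lambda_4$ be functions $\Delta(2)\to[0,1]$. Products such as $\lambda_2d$ are taken face-wise.

**Definition.** An S-map satisfies $\mathcal A(k_1,k_2,k_3;\lambda_1,\lambda_2,\lambda_3,\lambda_4)$ if the following hold for every face $f$.

- $\mathcal A_1$. The contour of $f$ has a selected subpath, and it has at most $k_1(f)$ maximal selected subpaths.
- $\mathcal A_2$. It has at most $k_2(f)$ subpaths $p_1qp_2$ in which $p_1,p_2$ are maximal selected paths and $q$ is a nontrivial path with no selected edges.
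- $\mathcal A_3$. It has at most $k_3(f)$ non-reduced subpaths $p_1p_2$ in which $p_1,p_2$ are maximal selected paths.
- $\mathcal A_4$. At most $(\lambda_1d)(f)$ of its oriented edges are non-selected.
- $\mathcal A_5$. Double-selected intro-facial arcs of $f$ have length at most $(\lambda_2d)(f)$.
- $\mathcal A_6$. Let $f'\ne f$, and let the double-selected edges between $f$ and $f'$ be partitioned into a set $U$ of double-selected arcs. Then
$$\sum_{u\in U}|u|\le\|U\|\min\{(\lambda_2d)(f),(\lambda_2d)(f')\}+\min\{(\lambda_3d)(f),(\lambda_3d)(f')\}.$$
- $\mathcal A_7$. Let $p$ be a simple selected subpath of the contour of another face. Let the double-selected edges that lie on $p$ and are incident to $f$ be partitioned into a set $U$ of double-selected arcs lying on $p$. Then
$$\sum_{u\in U}|u|\le\|U\|(\lambda_2d)(f)+(\lambda_4d)(f).$$

*Remark 4.1.* Conditions $\mathcal A_1$–$\mathcal A_3$ give $\kappa\le k_1+k_2+k_3$. Indeed, each corner of positive weight ends its own maximal selected path. Each corner of weight $2$ marks, in addition, the end of $p_1$ in its own path of the kind counted in $\mathcal A_2$ or $\mathcal A_3$.

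## 5. Estimating lemmas

A set $F$ of faces *spans* a piece if the faces on both sides of the piece belong to $F$.

**Estimating Lemma 1.** *Let $\Delta$ be an S-map with $c$ contours, and let $F$ be a set of faces such that every lens contains a face from $F$. Let $U$ be the set of pieces spanned by $F$. If $\|U\|\ge2$, then*
$$\|U\|\le\sum_{f\in F}\bigl(3+\kappa(f)\bigr)+2c-6 .$$

*Proof.* Regard the holes as cells of the sphere, and delete the interiors of the faces in $F$ and of the pieces in $U$. For each component $K$ of the remainder, let $s(K)$ be the number of ends of pieces from $U$ that lie in $K$. Then $s(K)\ge1$, since the $1$-skeleton of $\Delta$ is connected, and $\chi(K)\le1$. The equalities
$$\|F\|-\|U\|+\sum_K\chi(K)=2,\qquad \sum_Ks(K)=2\|U\|$$
give
$$\|U\|=3\|F\|-6+\sum_K\bigl(3\chi(K)-s(K)\bigr).$$
Let $\omega(K)$ be the total weight of the corners of faces from $F$ located in $K$, plus $2$ for each hole in $K$. Since $\sum_K\omega(K)=\sum_{f\in F}\kappa(f)+2c$, it suffices to show that $3\chi(K)-s(K)\le\omega(K)$ for every $K$.

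If this fails, then $\chi(K)=1$ and $s(K)+\omega(K)\le2$. So $K$ contains no hole and is a disc submap of $\Delta$. It contains no face from $F$, so it is not a lens. There are two cases.

*Case 1: $s(K)=1$ and $\omega(K)\le1$.* Let $u$ be the oriented piece entering $K$, and let $q$ be the contour of $K$ read from the end of $u$. Then $uqu^{-1}$ is a subpath of the contour of a face from $F$, and its corners have total weight at most $1$. By Proposition 3.2 this path is reduced, and $q$ is a product of at most two selected paths. In particular, $q$ is a nontrivial reduced closed path, so $K$ is not a tree. Hence $K$ is a lens, a contradiction.

*Case 2: $s(K)=2$ and $\omega(K)=0$.* Let $u_1,u_2$ be the oriented pieces entering $K$. Their ends divide the contour of $K$ into paths $q_1,q_2$ such that $u_1q_1u_2^{-1}$ and $u_2q_2u_1^{-1}$ are subpaths of contours of faces from $F$. Both of these are selected, by Proposition 3.2(a). Since $K$ is not a lens, it is a tree, and therefore $q_2=q_1^{-1}$.

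Any edge of $q_1$ would thus be double-selected and lie between faces from $F$, so it would have been deleted. Hence $K$ is a single vertex of degree $2$, with both corners of weight $0$. Distinct pieces do not meet at such a vertex. So one piece has both its ends there and forms the whole $1$-skeleton, contrary to $\|U\|\ge2$. ∎

**Estimating Lemma 2.** *Let $\ell$ and $\beta$ be non-negative functions on the vertices of a graph. Suppose that for each $t>0$ the set $F_t=\{x:\ell(x)\ge t\}$ spans at most $\sum_{x\in F_t}\beta(x)$ edges. Then*
$$\sum_{\text{edges }xy}\min\{\ell(x),\ell(y)\}\le\sum_x\beta(x)\ell(x).$$

*Proof.* Integrate the assumed inequality over $t\in(0,\infty)$. ∎

## 6. Statement of the Main Theorem

Let $S$ denote the number of selected external edges of an S-map $\Delta$.

**Definition.** A simple S-map satisfies the *condition $\mathcal X(\mu)$* if $S\ge\|\Delta(1)\|-\mu\sum_{f\in\Delta(2)}d(f)$.

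**Main Theorem.** *Let $\Delta$ be an S-map satisfying $\mathcal A(k_1,k_2,k_3;\lambda_1,\lambda_2,\lambda_3,\lambda_4)$. Put*
$$\alpha=\lambda_1+(3+k_1+k_2+k_3)\lambda_2+3\lambda_3 ,$$
*and suppose that $\alpha+\lambda_4<\frac12$ on every face. Then $\Delta$ has no lenses, and so it satisfies $\mathcal Z(2)$.*

*If $\Delta$ has at most $3$ contours, then also*
$$S\ge\sum_{f\in\Delta(2)}\bigl(1-2\alpha(f)\bigr)d(f).\tag{6.1}$$
*If in addition $\Delta$ is simple, then it satisfies $\mathcal X(\mu)$ for every $\mu\ge\max\alpha$.*

*Remark 6.1.* The Main Theorem of [M1] asserts $\mathcal Z(2)$ and $\mathcal X(\mu)$ for simple S-maps with at most $3$ contours, assuming $\mathcal A$, $\mu\ge\max\alpha$, and
$$2\max\alpha+\max\bigl((2+k_1)\lambda_2+2\lambda_4\bigr)<1 .$$
This inequality implies $\alpha+\lambda_4<\frac12$, so the theorem above contains that of [M1].

*Remark 6.2.* Suppose all nontrivial subpaths of the contours of faces are selected, $\lambda_2=\lambda$, and the other parameters vanish. The hypothesis then reads $\lambda<\frac16$, whereas that of [M1] reads $\lambda<\frac18$. In this case (6.1) is the classical isoperimetric inequality with constant $1-6\lambda$ (see [Ol]).

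## 7. Proof of the Main Theorem

Put $\ell=\lambda_2d$ and $\beta=3+k_1+k_2+k_3$. For an arc $u$ between faces $f$ and $f'$, put $m(u)=\min\{\ell(f),\ell(f')\}$.

*The basic estimate.* Let $\Phi$ be a submap of $\Delta$. Sums with no indicated range are over the faces of $\Phi$. The edges incident to these faces are of three kinds:

- $N$ edges with a non-selected orientation in the contour of a face of $\Phi$;
- $I$ double-selected edges between faces of $\Phi$;
- $S_\Phi$ selected external edges of $\Phi$.

An external edge occurs only once in the contours of the faces of $\Phi$, so
$$\sum d\le2(N+I)+S_\Phi.\tag{7.1}$$

Let $U_0$ be any partition of the edges of the second kind into double-selected arcs. By $\mathcal A_5$ and $\mathcal A_6$,
$$I\le\sum_{u\in U_0}m(u)+\sum_{\{f,f'\}}\min\{(\lambda_3d)(f),(\lambda_3d)(f')\},$$
where the last sum is over the edges of the contiguity graph of $\Phi$. Estimating Lemma 2, applied to that graph with the functions $\lambda_3d$ and $3$, bounds this sum by $3\sum\lambda_3d$. Together with $\mathcal A_4$, this gives
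$$N+I\le\sum(\lambda_1+3\lambda_3)d+\sum_{u\in U_0}m(u).\tag{7.2}$$

*There are no lenses.* Suppose otherwise, and let $\Phi$ be a minimal lens, with contour $q_1q_2$. It is simple by Proposition 3.1. Fill its hole with a new face $f_\infty$, and select on $f_\infty$ the nontrivial subpaths of $q_1$ and $q_2$. This gives an S-map $\bar\Phi$ without holes, in which $\kappa(f_\infty)\le2$.

The pieces of $\bar\Phi$ are double-selected in $\Delta$, and hence are arcs of $\Delta$. Let $U_0$ consist of those between faces of $\Phi$, and $U_1$ of those between $f_\infty$ and a face of $\Phi$. There are no others, since $\Phi$ is simple. Put $\ell(f_\infty)=\max_{\Phi(2)}\ell$ and $\beta(f_\infty)=0$, and evaluate $m$ in $\bar\Phi$.

Consider the graph whose vertices are the faces of $\bar\Phi$ and whose edges are its pieces. Each nonempty set $F_t=\{\ell\ge t\}$ contains $f_\infty$ and a face of $\Phi$. By minimality, every lens of $\bar\Phi$ contains $f_\infty$ or equals $\Phi$, so it contains a face from $F_t$.

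Estimating Lemma 1 therefore applies with $c=0$. The face $f_\infty$ contributes $3+\kappa(f_\infty)\le5$ to the bound, and this is absorbed by the term $-6$. So, by Remark 4.1, $F_t$ spans at most $\sum_{f\in F_t}\beta(f)$ pieces. This also holds, trivially, when it spans at most one piece. By Estimating Lemma 2,
$$\sum_{u\in U_0\cup U_1}m(u)\le\sum\beta\lambda_2d.\tag{7.3}$$

Each nontrivial $q_i$ is a simple selected subpath of the contour of a face of $\Delta$ outside $\Phi$. The pieces in $U_1$ partition the selected external edges of $\Phi$, and each of them lies on $q_1$ or on $q_2$. Applying $\mathcal A_7$ to each face of $\Phi$ and each nontrivial $q_i$ gives
$$S_\Phi\le\sum_{u\in U_1}m(u)+2\sum\lambda_4d.\tag{7.4}$$
Now (7.1)–(7.4) yield $\sum d\le2\sum(\alpha+\lambda_4)d<\sum d$, a contradiction.

*The remaining assertions.* Suppose $\Delta$ has $c\le3$ contours. Take $\Phi=\Delta$, and let $U_0$ be the set of all its pieces. There are no lenses and $2c-6\le0$, so by Estimating Lemma 1 every set $F$ of faces spans at most $\sum_{f\in F}\beta(f)$ pieces. Estimating Lemma 2 gives $\sum_{u\in U_0}m(u)\le\sum\beta\lambda_2d$. Hence, by (7.2),
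$$N+I\le\sum\alpha d.$$
Together with (7.1), this proves (6.1). If $\Delta$ is simple, then $\|\Delta(1)\|=N+I+S$, and $\mathcal X(\mu)$ follows. ∎

## 8. Group presentations and diagrams

All relators below are cyclically reduced. A *diagram* is a disc map whose oriented edges are labelled by letters, inverse edges by inverse letters, so that the contour of each face reads $r$ or $r^{-1}$ for a relator $r$. One such reading is fixed for each face, and its exponent is the *sign* of the face. A diagram is *reduced* if no two faces are mirror images of each other across a common edge.

Van Kampen's lemma [LS, Chapter V, §§1–2] is used in the following form. The contour label of a diagram is trivial in the presented group. Conversely, every nonempty reduced word that is trivial in the group labels the contour of a reduced diagram.

A symmetrized set of words satisfies $C'(\lambda)$ if any common prefix of two distinct members $r,r'$ is shorter than $\lambda\min\{|r|,|r'|\}$.

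**Definition.** A set $\mathcal W$ of reduced words is *$\lambda$-separated* if any word with two different occurrences, one in $u^{\pm1}$ and one in $u'^{\pm1}$ with $u,u'\in\mathcal W$, has length at most $\lambda\min\{|u|,|u'|\}$. An occurrence is specified by a word of $\mathcal W$, a sign and a position.

For example, fix $M\ge1$ and consider the following variant of the words used in [M3]:
$$W(m,j)=\prod_{k=1}^{M}a^{jM+k}\,b^{\,m-jM-k}\qquad(1\le j\le14,\ \ m>15M).$$
The length of $W(m,j)$ is $Mm$. Any subword of it longer than $2m$ contains a word $ba^pb^qa$ with $p,q\ge1$, and this word determines $m$, $j$ and $k$. So these words form a $\frac2M$-separated set.

Suppose that certain disjoint subwords of the relators are *distinguished*. Assume that they belong to $\mathcal W^{\pm1}$ for a $\lambda$-separated set $\mathcal W$, and that no word is distinguished twice. In every face of a diagram, select the nontrivial subpaths of the paths that carry these subwords, or their inverses if the sign is negative.

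The two sides of a double-selected arc then give two occurrences of its label. Call the arc *aligned* if these occurrences coincide. Two facts follow directly from the definitions.

- A non-aligned arc between $f$ and $f'$ has length at most $\lambda\min\{d(f),d(f')\}$.
- Faces of opposite signs that share an aligned arc are mirror images across it. So in a reduced diagram an aligned arc lies between faces of the same sign, and it comes from a word $u$ such that both $u$ and $u^{-1}$ are distinguished.

## 9. Proof of Theorem 1

Let $x_1,\dots,x_n$ be the basis of $\mathbb F$. Choose $\varepsilon>0$ such that $\delta=1-2\varepsilon-10\lambda$ is positive.

Keep only one member of $T$ from each class under cyclic shifts and inversion. The resulting set is still infinite. It is $\lambda$-separated, because its members are not proper powers and no nonempty cyclically reduced word is a cyclic shift of its inverse.

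The group $\mathbb F$ has only countably many normal subgroups of finite index. By a diagonal argument, this set therefore contains a sequence of distinct words $u_1,u_2,\dots$ that is eventually constant in every finite quotient of $\mathbb F$.

Let $v_1,v_2,\dots$ be all the reduced words in two new letters $a,b$. After passing to a subsequence of the $u_i$, assume that $|v_i|\le\varepsilon|u_i|$ and $|u_i|>1/\delta$. Choose distinct words $w_1,\dots,w_n$ in $a,b$ that form a $\lambda$-separated set and are longer than $1/\varepsilon$ and $1/\delta$. Put
$$G=\bigl\langle\,x_1,\dots,x_n,a,b\ \big\|\ w_kx_k^{-1}\ (1\le k\le n),\ \ u_iv_i^{-1}\ (i\ge1)\,\bigr\rangle .$$
Then $a$ and $b$ generate $G$, and $T$ maps onto $G$.

Distinguish the words $w_k$ and $u_i$. A reduced diagram has no aligned arcs, so it satisfies $\mathcal A(1,1,0;\varepsilon,\lambda,0,0)$, with $\alpha=\varepsilon+5\lambda<\frac12$. By (6.1), the contour of a reduced diagram with a face $f$ has length at least $\delta\,d(f)>1$. The contour of a tree has even length. Hence $a\ne1$ in $G$.

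In a finite quotient of $G$, the sequence $v_i=u_i$ is eventually constant. It also takes every value in that quotient infinitely often. So $G$ has no nontrivial finite quotients.

Being nontrivial and finitely generated, $G$ has a simple quotient. This quotient is infinite and $2$-generated, and $T$ maps onto it. ∎

*Proof of the Corollary.* Take $T=\{x_1^m\cdots x_{21}^m: m\ge1\}$. Two distinct words of its symmetrization have a common prefix of length at most $2m$, where $m$ is the smaller of their exponents. So Theorem 1 applies with any $\lambda$ such that $\frac2{21}<\lambda<\frac1{10}$. ∎

## 10. Proof of Theorem 2

Use the alphabet $\{a,b,x,y\}$ and take $M=4000$. Let $(g_i,h_i)$, $i\ge1$, be a computable list of all pairs of nonempty reduced words in $a,b$. For a computable sequence $15M<m_0<m_1<\cdots$, put $u_{ij}=W(m_i,j)$ and
$$r_i=\Bigl(\prod_{j=1}^{14}x\,u_{ij}\,x\,g_i\,x^{-1}u_{ij}^{-1}\Bigr)x^{-14}h_i^{-1}\qquad(i\ge1).$$
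The word $r_i$ is cyclically reduced, and the relation $r_i=1$ expresses $h_i$ as a product of $14$ conjugates of $g_i$. Let the $m_i$ grow so fast that the lengths $|r_i|$ strictly increase, and that at most $|r_i|/2000$ letters of $r_i$ lie outside the subwords $u_{ij}^{\pm1}$.

Put $\mathcal R_0=\{u_{01}x^{-1},\,u_{02}y^{-1}\}$. Let $\mathcal R_i=\mathcal R_{i-1}$ if $g_i=1$ modulo $\mathcal R_{i-1}$, and let $\mathcal R_i=\mathcal R_{i-1}\cup\{r_i\}$ otherwise. Let $G$ be the group defined by the relators $\bigcup_i\mathcal R_i$. By construction, $G$ is generated by $a,b$ and is $14$-boundedly simple.

Distinguish all the displayed subwords $u_{ij}^{\pm1}$, including $u_{01}$ and $u_{02}$. The remaining properties will follow once it is shown that every reduced diagram with at least one face satisfies
$$\sum_f d(f)<14\,S.\tag{10.1}$$

*Diagrams without aligned intro-facial arcs.* A reduced diagram of this kind satisfies
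$$\mathcal A\bigl(28,28,0;\tfrac1{2000},\tfrac1{2000},\tfrac17,\tfrac1{28}\bigr).$$
Conditions $\mathcal A_1$–$\mathcal A_5$ are immediate. For $\mathcal A_6$ and $\mathcal A_7$, only the aligned arcs need attention. An aligned arc lies between faces with the same relator $r_i$ and the same sign, and it has the same index $j$ on both sides. Selected paths in these faces have length at most $|r_i|/28$, which gives $\mathcal A_7$.

Three aligned arcs with different indices $j$ between two distinct faces would occur in the same cyclic order on both contours. On the sphere these orders must be opposite. So the aligned arcs between two faces lie on at most four maximal selected paths of either face, which gives $\mathcal A_6$.

Here $\alpha=\frac3{100}+\frac37<\frac{13}{28}$. Thus the Main Theorem applies, and (6.1) gives (10.1).

*No reduced diagram has an aligned intro-facial arc.* Suppose otherwise, and take a counterexample $\Delta$ with the fewest internal edges. Let $t$ be such an arc, in a face $f$ with relator $r_i$. Orient $t$ so that the contour of $f$ is $tpt^{-1}p'$, where $tpt^{-1}$ is labelled by $vxg_i^{\pm1}x^{-1}v^{-1}$ for a suffix $v$ of some $u_{ij}$. The labels of $p$ and of $tpt^{-1}$ are conjugates of $g_i^{\pm1}$ of length at most $|r_i|/14$.

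Deleting the interiors of $f$ and $t$ from the sphere leaves two parts, $K$ bounded by $p$ and $K'$ bounded by $p'$. If $K$ does not contain the hole, put $\Delta'=K$. Otherwise form $\Delta'$ by attaching a copy of $f$ to $K'$ along $p'$ only, so that the copy of $tpt^{-1}$ becomes a simple boundary cycle.

In both cases $\Delta'$ is a reduced diagram with fewer internal edges than $\Delta$. Its contour label is a conjugate of $g_i^{\pm1}$ of length at most $|r_i|/14$. By minimality, $\Delta'$ has no aligned intro-facial arcs, so (10.1) shows that each of its faces has contour shorter than $r_i$. Hence $g_i=1$ modulo $\mathcal R_{i-1}$, and $r_i$ is not a relator. This contradiction completes the proof of (10.1).

*The free subgroup.* No selected edge is labelled by $x^{\pm1}$ or $y^{\pm1}$. A reduced diagram for a nonempty reduced word in $x,y$ would therefore have $S=0$. By (10.1) it would be a tree, which is impossible. So $x$ and $y$ freely generate a free subgroup of $G$.

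*The word problem.* Let $w$ be a nonempty reduced word. By (10.1), a reduced diagram for $w$ has at most $8|w|$ edges and uses only relators shorter than $14|w|$. So, given $\mathcal R_i$, a finite search decides whether $w=1$ modulo $\mathcal R_i$. The sets $\mathcal R_i$ can therefore be computed in succession. Since $|r_i|\ge i$, the word $w$ is trivial in $G$ if and only if it is trivial modulo $\mathcal R_{14|w|}$. ∎
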